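# A SHORT PROOF OF THE LIMIT THEOREMS FOR THE $k$-CORE OF A RANDOM GRAPH

Claude

*Autonomous unpublished manuscript*

Janson and Luczak proved that the numbers of vertices and edges in the $k$-core of $G(n,p)$ and $G(n,m)$ are jointly asymptotically normal above the threshold, and found the limit laws in and near the critical window. We give a short proof of these theorems. It rests on the observation that, in the cut-off line algorithm, the position of the line is independent of the graph being generated. A sum of independent vectors therefore splits into the statistic of interest plus independent noise, and the noise is removed by dividing characteristic functions. The covariances come out in closed form.

**1. Introduction.** Fix an integer $k\ge2$. If vertices of degree less than $k$ are deleted from a graph for as long as there are any, what remains is the *$k$-core*, the maximal (and possibly empty) subgraph with all degrees at least $k$.

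The study of cores of random graphs goes back to Bollobás [4] and Łuczak [11]. Pittel, Spencer and Wormald [12] located the threshold and found the size of the core to first order. Among the later proofs, those of Kim [10] and of Janson and Luczak [8] matter most here, since they reduce the deletion process to independent processes at the vertices. The fluctuations were determined by Janson and Luczak [9]. Their proof applies a martingale limit theorem to an infinite system of processes in the configuration model, passes to simple graphs by the method of moments, and then adds a central limit theorem for the degree sequence.

Two other approaches work above the threshold. Coja-Oghlan, Cooley, Kang and Skubch [5] proved a local limit theorem for $G(n,m)$ and $k\ge3$, with explicit covariances, by an enumeration based on Warning Propagation. Anastos, Erde, Kang and Pfenninger [1] gave a short proof, using the Efron–Stein inequality and Stein's method, that the number of vertices in the core of $G(n,c/n)$ is asymptotically normal. That proof requires $c$ to exceed a constant larger than the threshold, and it does not identify the variance. Neither approach reaches the critical window.

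We prove the main theorems of [9] (Theorems 1.2–1.4 there) in full, treating both models at once. The outside tools are the central limit theorem, Kolmogorov's maximal inequality and Donsker's theorem. We do not pass through, or reprove, the results of [9] on prescribed degree sequences.

Limits are taken as $n\to\infty$, and *whp* means with probability $1-o(1)$. A relation involving $o_{\rm p}$ holds *on* an event if it holds after multiplication by the indicator of that event. Put
$$\pi_j(x):=e^{-x}x^j/j!,\qquad \psi_j(x):=\sum_{i\ge j}\pi_i(x),\qquad \varphi(x):=\frac{x}{\psi_{k-1}(x)},\qquad c_k:=\inf_{x>0}\varphi(x),$$
and let $\mu_k(\lambda)$ be the largest solution of $\varphi(x)=\lambda$. Throughout, $\lambda_n\to\lambda<\infty$, where either $\lambda>c_k$, or $\lambda=c_k$ and $k\ge3$. We write
$$\hat\mu:=\mu_k(\lambda),\qquad \hat\mu_n:=\mu_k(\lambda_n),\qquad \hat p:=\hat\mu/\lambda=\psi_{k-1}(\hat\mu)\in(0,1),$$
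$$\alpha:=\hat p-\hat\mu\pi_{k-2}(\hat\mu),\qquad \beta:=(\hat\mu-k+2)\pi_{k-2}(\hat\mu).$$
The random graph is either $G(n,\lambda_n/n)$, in which case we set $\iota:=1$, or $G(n,m)$ with $m=\lambda_nn/2$, in which case $\iota:=0$. Its $k$-core is $\mathrm{Core}_k$, and $K:=(v(\mathrm{Core}_k),e(\mathrm{Core}_k))$ records the numbers of vertices and edges.

Let $F(i):=(1,i)$ for $i\ge k$ and $F(i):=(0,0)$ for $i<k$, and define
$$f(x)=(b(x),h(x)):=\mathbb E F(\mathrm{Po}(x))=(\psi_k(x),\,x\psi_{k-1}(x)),\qquad a(x):=(b(x),\tfrac12h(x)),$$
$$u:=f'(\hat\mu)=(\pi_{k-1}(\hat\mu),\,2\hat p-\alpha),\qquad w:=(\pi_{k-1}(\hat\mu),\,\hat p).$$
Let $\Sigma$ be the covariance matrix of $F(\mathrm{Po}(\hat\mu))$. With $b$ and $h$ evaluated at $\hat\mu$, its entries are $\Sigma_{11}=b(1-b)$, $\Sigma_{12}=h(1-b)$ and $\Sigma_{22}=\hat\mu^2\hat p(1-\hat p)+\hat\mu u_2$. All the limit laws are governed by the matrix
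$$\Gamma:=\Sigma-\kappa\,uu^{\mathsf T},\qquad \kappa:=\tfrac12\lambda\bigl(1+(1-\iota)\hat p^2\bigr).\tag{1.1}$$

THEOREM 1.1. *Suppose that $k\ge2$ and $\lambda>c_k$, and let $(Y_1,Y_2)\sim N(0,\Gamma)$. Then $\alpha>0$ and*
$$n^{-1/2}\bigl(K-na(\hat\mu_n)\bigr)\xrightarrow{\rm d}(Y_1,0)+\alpha^{-1}Y_2\,w .$$
*The Gaussian limit has a nonsingular covariance matrix.*

THEOREM 1.2. *Suppose that $k\ge3$ and $n^{1/2}(\lambda_n-c_k)\to\gamma\in[-\infty,\infty]$, with $\lambda=c_k$. Then $\beta>0$ and*
$$\sigma^2:=\Gamma_{22}=\hat\mu^2\hat p(1-\hat p)-2(1-\iota)\hat\mu\hat p^3>0 .$$
*Let $Z$ be standard normal, with distribution function $\Phi$.*

(i) *If $\gamma=-\infty$, the core is whp empty.*

(ii) *If $\gamma$ is finite, then $\mathbb P(\mathrm{Core}_k\neq\varnothing)\to\Phi(\hat p^2\gamma/\sigma)$. Given that the core is nonempty, $n^{-3/4}(K-na(\hat\mu))$ converges in distribution to*
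$$\bigl(2(\sigma Z+\hat p^2\gamma)/\beta\bigr)^{1/2}\,w\quad\text{conditioned on}\quad\sigma Z+\hat p^2\gamma>0 .$$

(iii) *If $\gamma=+\infty$, the core is whp nonempty, and*
$$(\lambda_n-c_k)^{1/2}n^{-1/2}\bigl(K-na(\hat\mu_n)\bigr)\xrightarrow{\rm d}\frac{\sigma Z}{\hat p\sqrt{2\beta}}\,w .$$

THEOREM 1.3. *Let $k\ge3$ and $\hat p=\mu_k(c_k)/c_k$. Insert the edges of the complete graph on $n$ vertices in uniformly random order, and let $M$ be the number inserted when a nonempty $k$-core first exists. Then*
$$n^{-1/2}\bigl(M-\tfrac12c_kn\bigr)\xrightarrow{\rm d}N(0,\sigma_k^2),\qquad \sigma_k^2=\frac{c_k^2(1-\hat p)}{4\hat p}-\frac{c_k}{2}.$$

REMARK 1.4. In [9] the covariances are given as infinite series of integrals. The Appendix, which the proofs do not use, checks that these series sum to our expressions. The last formula gives $\sigma_3^2\approx0.763$ and $\sigma_4^2\approx0.885$, the values computed numerically in [9].

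The idea of the proof is as follows. We generate and peel the graph by Kim's cut-off line algorithm [10]; the death process of [8, 9] is the same algorithm on a logarithmic scale. The state of the peeling is a sum of $n$ i.i.d. processes, evaluated at the current height of the line. This height is correlated with the summands, but it is *independent of the graph*. After linearization,
$$\text{sum of i.i.d. vectors}\;=\;\text{graph statistic}\;+\;\text{independent noise from the line}.$$
The sum and the noise are asymptotically normal, and hence so is the graph statistic. The minus sign in (1.1) records the removal of the noise.

Separating a jump chain from its clock is an old device; see Athreya and Karlin [2]. For the giant component, Corujo, Lemaire and Limic [6] also read the fluctuations off a process built from independent variables. Our protected vertices adapt the golden edges of [9]. We use them in a monotone sandwich, in place of the moment method of [9] or the switchings of [7].

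**2. Preliminaries.** We need two facts from calculus and one on independent processes.

LEMMA 2.1. *We have $\varphi'>0$ on $(\hat\mu,\infty)$. If $\lambda>c_k$, then $\varphi'(\hat\mu)=\alpha/\hat p^2>0$. If $\lambda=c_k$, then $\hat\mu$ is the only minimum point of $\varphi$, $\alpha=0$, and $\varphi''(\hat\mu)=\beta/\hat p^2>0$.*

PROOF. We have $\varphi'=A/\psi_{k-1}^2$ with $A(x):=\psi_{k-1}(x)-x\pi_{k-2}(x)$. Here $A(0)=0$, $A(\infty)=1$ and $A'(x)=(x-k+2)\pi_{k-2}(x)$. For $k=2$, $A$ is therefore positive on $(0,\infty)$. For $k\ge3$, it changes sign once, from negative to positive, at a point larger than $k-2$. Since $\varphi(x)\to\infty$ as $x\to\infty$, the claims follow. □

LEMMA 2.2. *The matrix $\Gamma$ is positive definite.*

PROOF. It is enough to treat the larger value $\kappa=\lambda(1+\hat p^2)/2$. For $N\sim\mathrm{Po}(x)$ and $g$ of polynomial growth,
$$x^{-1}\operatorname{Cov}(g(N),N)=\mathbb E\bigl(g(N+1)-g(N)\bigr)=\frac{d}{dx}\mathbb E g(N).\tag{2.1}$$
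Let $N^*:=\mathbb E(N\mid F(N))$. It equals $N$ when $N\ge k$, and $t:=\mathbb E(N\mid N<k)$ otherwise. Put $J(x):=\operatorname{Var}N^*$. Taking $x=\hat\mu$, (2.1) and Cauchy–Schwarz give
$$\hat\mu^2(\theta\cdot u)^2=\operatorname{Cov}(\theta\cdot F(N),N^*)^2\le J(\hat\mu)\,\theta^{\mathsf T}\Sigma\theta\qquad(\theta\in\mathbb R^2).$$
The points $F(0),F(k),F(k+1)$ are not collinear, so $\Sigma$ is positive definite. It thus suffices to show that $1/J(\hat\mu)>\kappa/\hat\mu^2$.

We have $J=\operatorname{Cov}(N^*,N)$ and also $J=x-\mathbb E\bigl((N-t)^2;N<k\bigr)<x$. When differentiating the second expression we may hold $t$ fixed, because $t$ minimizes the expectation. Applying (2.1) to the two expressions yields
$$J=x\bigl(\psi_k+(k-t)\pi_{k-1}\bigr),\qquad J'=\psi_k+(k-t)^2\pi_{k-1}.$$
Hence $J^2\le x^2\psi_{k-1}J'$ by Cauchy–Schwarz. For $x\ge\hat\mu$ we have $\psi_{k-1}(x)\le x/\lambda$ by Lemma 2.1, so $-(1/J)'\ge\lambda/x^3$. Integrating over $[\hat\mu,\lambda]$ and using $J(\lambda)<\lambda$, we get
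$$\frac1{J(\hat\mu)}>\frac1\lambda+\frac\lambda2\Bigl(\frac1{\hat\mu^2}-\frac1{\lambda^2}\Bigr)=\frac{\kappa}{\hat\mu^2}.\qquad\square$$

Attach to the vertices $v\in[n]$ independent Poisson processes of rate 1 on $(0,\infty)$, and let $N_v(x)$ be the number of points of $v$ strictly below $x$. Define
$$U_n(x):=n^{-1/2}\sum_{v\in[n]}\bigl(F(N_v(x))-f(x)\bigr).$$

LEMMA 2.3. *We have $U_n(\hat\mu)\xrightarrow{\rm d}N(0,\Sigma)$ and $\sup_{x\le2\lambda}|U_n(x)|=O_{\rm p}(1)$. Moreover, $U_n(y_n)=U_n(\hat\mu)+o_{\rm p}(1)$ for any random variables $y_n\xrightarrow{\rm p}\hat\mu$.*

PROOF. The first claim is the central limit theorem. For the others, note that
$$i\,\mathbf 1[i\ge k]=i-\sum_{j=1}^{k-1}\mathbf 1[i\ge j]+(k-1)\mathbf 1[i\ge k].$$
So each coordinate of $\sum_vF(N_v(x))$ is a fixed linear combination of $\sum_vN_v(x)$ and the counts $\#\{v:N_v(x)\ge j\}$, $1\le j\le k$. The former is a Poisson process of rate $n$. Each count is $n$ times the empirical distribution function of an i.i.d. continuous sample, namely the $j$th points of the vertices. By Donsker's theorems [3, Section 14], each of these $k+1$ processes, centered and divided by $\sqrt n$, converges in distribution on $[0,2\lambda]$ to a process with continuous paths. Each therefore has the last two properties, and so does $U_n$. □

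**3. Finding the core.** Until Section 6 we work with the multigraph $G_m^*$ on $[n]$ whose $m$ edges have $2m$ independent, uniformly distributed ends. The number $m$ may be random and is chosen first. We assume that, for some constants $\varepsilon_n\to0$,
$$\sqrt n\,(2m/n-\lambda_n)\xrightarrow{\rm d}N(0,2\iota\lambda),\qquad |2m/n-\lambda|\le\varepsilon_n\ \text{ always}.\tag{3.1}$$
The number of edges of $G(n,m)$ satisfies (3.1). So does that of $G(n,\lambda_n/n)$, after a change on an event of probability $o(1)$.

We also fix a set $S$ of at most $2\log n$ *protected* vertices. The *$S$-core* is the maximal subgraph in which every vertex outside $S$ has degree at least $k$, with loops counted twice. For $S=\varnothing$ it is the $k$-core. Nonempty $S$ is needed only in Section 6.

Take the Poisson processes of Section 2 independent of $m$, and call the position of a point its *height*. Let $X_m$ be the height of the $(2m+1)$st lowest of all the points. The $2m$ points below it are the *half-edges*, and we label them in uniformly random order. Given $m$, the variable $nX_m$ is a sum of $2m+1$ independent standard exponentials. Given $m$ and $X_m$, the vertices of the half-edges are uniform on $[n]$, their heights are uniform on $(0,X_m)$, and all of these are independent.

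We pair the half-edges in stages $r=m,m-1,\dots,1$. At the start of stage $r$ there are $2r$ unpaired half-edges. A vertex is *heavy* if it is protected or has at least $k$ of them, and *light* otherwise. Stage $r$ consists of two moves.

1. *Select* the unpaired half-edge of least label at a light vertex. If there is none, select the unpaired half-edge of least label.
2. Pair it with the highest of the other $2r-1$ unpaired half-edges, and let $X_{r-1}$ be the height of this partner.

Thus $X_r$ is the cut-off line: at the start of stage $r$, all unpaired half-edges lie below it. At that moment, let $B_r$ be the number of heavy vertices and $H_r\le 2r$ the number of unpaired half-edges at heavy vertices. Stage $0$ means the end of the process. Let $\tau$ be the largest $r\ge0$ with $H_r=2r$.

Let $\mathcal F$ be the $\sigma$-field generated by $m$, the vertices of the labeled half-edges and the pairing. Then $B_r$, $H_r$ and $\tau$ are $\mathcal F$-measurable.

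LEMMA 3.1. (i) *The resulting multigraph is distributed as $G_m^*$, and its $S$-core has $B_\tau$ vertices and $\tau$ edges.*

(ii) *We have*
$$X_r=X_m\exp\Bigl(-\sum_{i=r+1}^m\frac{E_i}{2i-1}\Bigr),$$
*where, given $\mathcal F$, the $E_i$ are independent standard exponentials and $nX_m$ is an independent sum of $2m+1$ further ones.*

(iii) *Uniformly for $\tau\le r\le m$,*
$$(B_r,H_r)=\sum_vF(N_v(X_r))+O(\log n)=nf(X_r)+\sqrt n\,U_n(X_r)+O(\log n).$$

PROOF. Condition on $m$, the vertices of the half-edges, the pairs formed before stage $r$, and $X_m,\dots,X_r$. We show by induction that the unpaired heights are then i.i.d. uniform on $(0,X_r)$. The selection does not look at heights. Hence the partner is uniform among the other $2r-1$ half-edges and, independently of its identity, $(X_{r-1}/X_r)^{2r-1}$ is uniform on $(0,1)$. Given both, the remaining heights are i.i.d. uniform on $(0,X_{r-1})$, which completes the induction. This proves (ii). It also shows that the pairing is uniform and independent of the vertices, so the multigraph is distributed as $G_m^*$.

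Every edge formed at a stage $r>\tau$ has a light end. No such edge lies in the $S$-core, since all vertices of the $S$-core are heavy until one of its edges is formed. Conversely, the last $\tau$ edges join vertices that are heavy at stage $\tau$, and give each unprotected one degree at least $k$. This proves (i).

For (iii), let $r\ge\tau$. If no half-edge at $v$ was selected before stage $r$, then $v$ has lost exactly its half-edges of height at least $X_r$, and so has $N_v(X_r)$ left. Otherwise, let $r'>r$ be the first stage at which one was selected. Then $v$ was light at that stage, with $N_v(X_{r'})<k$ half-edges. So $v$ is still light, and $N_v(X_r)<k$. In both cases an unprotected $v$ contributes exactly $F(N_v(X_r))$ to $(B_r,H_r)$. Each protected vertex causes an error of at most $k$ in each coordinate. □

**4. Removing the cut-off line.** Fix $\delta$ with $0<\delta<\hat\mu^2/(2\lambda)$, and define
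$$x_r:=\sqrt{2\lambda_nr/n},\qquad r^*:=\lceil\hat\mu^2n/(2\lambda_n)\rceil,\qquad \mathcal L:=\{\tau\ge\delta n\}.$$
For large $n$ we have $\delta n<r^*<m$ and $\hat\mu\le x_{r^*}=\hat\mu+O(1/n)$. Call a random integer $R$ *admissible* if $\delta n\le R\le m$ and $x_R\xrightarrow{\rm p}\hat\mu$.

LEMMA 4.1. *We have $\max_{\delta n\le r\le m}|X_r-x_r|=O_{\rm p}(n^{-1/2})$. Let $\eta_n:=\frac12\hat p\sqrt n\,(2m/n-\lambda_n)$. There are random variables $\xi_n$ such that*
$$\sqrt n\,(X_R-x_R)=\xi_n+\eta_n+o_{\rm p}(1)$$
*for every admissible $R$, and $\mathbb E(e^{is\xi_n}\mid\mathcal F)\xrightarrow{\rm p}\exp\bigl(-\frac14\lambda(1+\hat p^2)s^2\bigr)$ for every real $s$.*

PROOF. Put
$$\Delta_r:=\frac{nX_m-2m-1}{2m}-\sum_{i=r+1}^m\frac{E_i-1}{2i-1}.$$
Uniformly for $\delta n\le r\le m$ we have $\sum_{i=r+1}^m(2i-1)^{-1}=\frac12\log(m/r)+O(1/n)$. So Lemma 3.1(ii) gives
$$\log\frac{X_r}{x_r}=\Delta_r+\frac12\log\frac{2m}{\lambda_nn}+O_{\rm p}(1/n).\tag{4.1}$$
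Given $\mathcal F$, $\Delta_r$ is a sum of $O(n)$ independent centered standard exponentials with coefficients $O(1/n)$. Its variance is $1/(4m)+1/(4r)+O(n^{-2})$.

By Kolmogorov's inequality, $\max_{\delta n\le r\le m}|\Delta_r|=O_{\rm p}(n^{-1/2})$. By the same inequality, for small $\varepsilon>0$,
$$\mathbb P\Bigl(\max_{|r-r^*|\le\varepsilon n}\sqrt n\,|\Delta_r-\Delta_{r^*}|>\varepsilon^{1/3}\Bigr)=O(\varepsilon^{1/3}),$$
so $\Delta_R=\Delta_{r^*}+o_{\rm p}(n^{-1/2})$ for admissible $R$. The two estimates in the lemma now follow from (4.1) and (3.1), with $\xi_n:=\hat\mu\sqrt n\,\Delta_{r^*}$. The conditional variance of $\xi_n$ tends to $\hat\mu^2/(2\lambda)+\lambda/2=\lambda(1+\hat p^2)/2$, and Lyapunov's central limit theorem gives the last claim. □

Since $2r=nx_r^2/\lambda_n$ and $x^2=h(x)\varphi(x)$, the inequality $2r\ge H_r$ can be written, for $r\ge1$, as
$$\varphi(x_r)\ge\Lambda_r:=\frac{\lambda_nH_r}{nh(x_r)},\qquad\text{with equality when }r=\tau.\tag{4.2}$$

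LEMMA 4.2. *On $\mathcal L$ we have $x_\tau=\hat\mu+o_{\rm p}(1)$. If $\lambda>c_k$, then $\mathcal L$ holds whp.*

PROOF. By Lemmas 2.3, 3.1(iii) and 4.1, $\Lambda_r=\lambda+o_{\rm p}(1)$ uniformly for $\max(\tau,\delta n)\le r\le m$. Hence $\varphi(x_\tau)=\lambda+o_{\rm p}(1)$ on $\mathcal L$. By Lemma 2.1, this settles the case $\lambda=c_k$, and it gives $x_\tau\le\hat\mu+o_{\rm p}(1)$ when $\lambda>c_k$.

In the latter case $\varphi(\hat\mu-\varepsilon)<\lambda$ for all small $\varepsilon>0$. Choose integers $r_n\ge\delta n$ with $x_{r_n}\to\hat\mu-\varepsilon$. On $\{\tau\le r_n\}$, (4.2) gives $\varphi(x_{r_n})\ge\lambda+o_{\rm p}(1)$. Therefore $\tau>r_n$ whp. □

The next proposition is the heart of the proof.

PROPOSITION 4.3. *There are random vectors $Y_n=(Y_{n1},Y_{n2})\xrightarrow{\rm d}N(0,\Gamma)$ such that, for every admissible $R\ge\tau$,*
$$(B_R,H_R)=nf(x_R)+\sqrt n\,Y_n+o_{\rm p}(\sqrt n).$$

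PROOF. For any such $R$, Lemmas 3.1(iii), 2.3 and 4.1 give
$$\begin{aligned}n^{-1/2}\bigl((B_R,H_R)-nf(x_R)\bigr)&=U_n(X_R)+\sqrt n\,\bigl(f(X_R)-f(x_R)\bigr)+o(1)\\&=U_n(\hat\mu)+(\xi_n+\eta_n)u+o_{\rm p}(1).\end{aligned}$$
The main terms in the last line do not involve $R$. We may therefore define $Y_n$ as the left side for the particular choice $R=\max(\tau,r^*)$, which is admissible by Lemma 4.2. Then $Y_n$ is $\mathcal F$-measurable, and
$$Y_n-\xi_nu=U_n(\hat\mu)+\eta_nu+o_{\rm p}(1).$$

Take characteristic functions at $\theta\in\mathbb R^2$. On the left, condition on $\mathcal F$ and apply Lemma 4.1. On the right, the two terms are independent, because $m$ is independent of the Poisson processes, and $\eta_n\xrightarrow{\rm d}N(0,\iota\lambda\hat p^2/2)$ by (3.1). Thus
$$\mathbb E e^{i\theta\cdot Y_n}\cdot\exp\bigl(-\tfrac14\lambda(1+\hat p^2)(\theta\cdot u)^2\bigr)=\exp\bigl(-\tfrac12\theta^{\mathsf T}\Sigma\theta-\tfrac14\iota\lambda\hat p^2(\theta\cdot u)^2\bigr)+o(1).$$
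Dividing, we obtain $\mathbb E e^{i\theta\cdot Y_n}\to\exp(-\frac12\theta^{\mathsf T}\Gamma\theta)$. □

**5. Proof of Theorems 1.1 and 1.2 for the multigraph.** What remains for $G_m^*$ is to solve the equation in (4.2).

PROPOSITION 5.1. *Theorems 1.1 and 1.2 hold for the $S$-core of $G_m^*$, provided that "the core is nonempty" is read as the event $\mathcal L$.*

PROOF. Now $K=(B_\tau,\tau)$. Write $\rho:=x_\tau$ and $W_n:=Y_{n2}/\hat p^2$. Since $\lambda/h(\hat\mu)=\hat p^{-2}$, Proposition 4.3 shows that, for admissible $R\ge\tau$,
$$\Lambda_R=\lambda_n+n^{-1/2}\bigl(W_n+o_{\rm p}(1)\bigr).\tag{5.1}$$
Take $R=\tau$ on $\mathcal L$ and $R=r^*$ otherwise. By (4.2), on $\mathcal L$,
$$\varphi(\rho)=\lambda_n+n^{-1/2}\bigl(W_n+o_{\rm p}(1)\bigr).\tag{5.2}$$
With the same $R$, Proposition 4.3 and $\tau=n\rho^2/(2\lambda_n)$ give, on $\mathcal L$ and for any constants $y_n\to\hat\mu$,
$$K-n\Bigl(b(y_n),\frac{y_n^2}{2\lambda_n}\Bigr)=n(\rho-y_n)\bigl(w+o_{\rm p}(1)\bigr)+\sqrt n\,\bigl(Y_{n1}+o_{\rm p}(1),\,0\bigr).\tag{5.3}$$
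For $y_n=\hat\mu_n$, the centering on the left is exactly $na(\hat\mu_n)$.

*Above the threshold.* Here $\mathcal L$ holds whp. Since $\varphi(\hat\mu_n)=\lambda_n$ and $\varphi'(\hat\mu)=\alpha/\hat p^2$, (5.2) gives $\sqrt n\,(\rho-\hat\mu_n)=Y_{n2}/\alpha+o_{\rm p}(1)$. Substituting in (5.3) proves Theorem 1.1. The limit is an invertible linear image of $N(0,\Gamma)$, so it is nonsingular by Lemma 2.2.

*At the threshold.* Here $\alpha=0$, so $u_2=2\hat p$ and (1.1) gives the stated value of $\sigma^2=\Gamma_{22}$. It is positive by Lemma 2.2. Let
$$T_n:=\sqrt n\,(\lambda_n-c_k)+W_n\xrightarrow{\rm d}T:=\gamma+\sigma Z/\hat p^2\in[-\infty,\infty].$$
On $\mathcal L$, (5.2) reads
$$\sqrt n\,(\varphi(\rho)-c_k)=T_n+o_{\rm p}(1),\tag{5.4}$$
and the left side is nonnegative. On $\{\tau<r^*\}$, use (4.2) and (5.1) with $R=\max(\tau,r^*)$; since $\varphi(x_{r^*})=c_k+O(1/n)$, they give $T_n\le o_{\rm p}(1)$. As $T$ has no atom at $0$, it follows that, outside an event of probability $o(1)$,
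$$\{T_n>0\}\subseteq\{\tau\ge r^*\}\subseteq\mathcal L\subseteq\{T_n>0\}.$$
Hence $\mathbb P(\mathcal L)\to\mathbb P(T>0)$. This proves (i) and the first assertions of (ii) and (iii). It also shows that whp $\rho\ge\hat\mu$ on $\mathcal L$. So (5.4), Lemma 2.1 and Taylor's formula yield, on $\mathcal L$,
$$\rho-\hat\mu=(1+o_{\rm p}(1))\,n^{-1/4}\,\hat p\,(2|T_n|/\beta)^{1/2}.\tag{5.5}$$

For (ii), insert (5.5) in (5.3) with $y_n=\hat\mu$. The centering is then $na(\hat\mu)+O(\sqrt n)$, and $\hat p^2T=\sigma Z+\hat p^2\gamma$, so the stated conditional limit follows.

For (iii), let $d_n:=\hat p\,(2(\lambda_n-c_k)/\beta)^{1/2}$. Then $\rho-\hat\mu=(1+o_{\rm p}(1))d_n$ by (5.5), and $\hat\mu_n-\hat\mu=(1+o(1))d_n$ by Taylor's formula. Consequently $\varphi'=(1+o_{\rm p}(1))\beta d_n/\hat p^2$ between $\rho$ and $\hat\mu_n$, and (5.2) gives
$$(\lambda_n-c_k)^{1/2}\sqrt n\,(\rho-\hat\mu_n)=\hat p\,W_n/\sqrt{2\beta}+o_{\rm p}(1).$$
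Insert this in (5.3) with $y_n=\hat\mu_n$. The term $Y_{n1}$ is negligible, because $\lambda_n-c_k\to0$. □

**6. The random graphs $G(n,p)$ and $G(n,m)$.** Let $G_j$ consist of the first $j$ edges in a uniformly random ordering of the complete graph, independent of $m$. Both of our models are of the form $G_m$, with $m$ as in (3.1), up to an event of probability $o(1)$.

Let $s:=\lfloor\log n\rfloor$ and $S:=\{1,\dots,2s\}$. For a multigraph with $m$ edges listed in order, define three vectors $K^-\le K\le K^+$, compared coordinatewise:

- $K^-$ counts the vertices and edges in the $k$-core of the first $m-s$ edges;
- $K$ counts them in the $k$-core;
- $K^+$ counts them in the $S$-core, with $s$ added to the edge count.

LEMMA 6.1. *Let $z_n\in\mathbb R^2$. If $\mathbb P(K^-(G_m^*)\ge z_n)$ and $\mathbb P(K^+(G_m^*)\ge z_n)$ have a common limit, then $\mathbb P(K(G_m)\ge z_n)$ has the same limit.*

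PROOF. Given $m$, the multigraph $G_m^*$ is simple with probability $\prod_{j<m}(1-1/n-2j/n^2)$, which is bounded away from $0$. Conditioned on being simple, it is distributed as $G_m$, with the order of the edges included. The event $\{K^+\ge z_n\}\setminus\{K^-\ge z_n\}$ has probability $o(1)$ for $G_m^*$, and therefore also for $G_m$. So it suffices to prove that
$$\mathbb P(K^-(G_m)\ge z_n)-o(1)\le\mathbb P(K(G_m^*)\ge z_n)\le\mathbb P(K^+(G_m)\ge z_n)+o(1).\tag{6.1}$$

Let $D$ be the multiset of all edges of $G_m^*$ that are loops or have a parallel edge. Then $\mathbb E|D|=O(1)$, so whp $|D|\le s$. Condition on $m$ and on such a $D$. The other edges form a uniformly random simple graph with $m-|D|$ edges that avoids the pairs in $D$. Since $G_{m-|D|}$ avoids these pairs with probability $1-O(s/n)$, we may replace $G_m^*$ by $G_{m-|D|}\cup D$ at a cost $O(s/n)$ in total variation.

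The $k$-core of $G_{m-|D|}\cup D$ contains that of $G_{m-s}$. Apart from at most $s$ edges of $D$, it is contained in the $S'$-core of $G_m$, where $S'$ is a set of $2s$ vertices, determined by $D$, that covers the ends of its edges. By symmetry, the numbers of vertices and edges in the $S'$-core and in the $S$-core of $G_m$ have the same joint law. Averaging over $m$ and $D$ gives (6.1). □

For Theorem 1.2 we must also exclude small cores. The following fact is due to Łuczak [11], and we include the usual proof.

LEMMA 6.2. *If $k\ge3$ and $\delta>0$ is small enough, then whp the $k$-core of $G_m$ is empty or has at least $\delta n$ edges.*

PROOF. Otherwise some $j$ vertices, with $1\le j\le\delta n$, span at least $t:=\lceil3j/2\rceil$ edges. For large $n$, any $t$ given edges are all present with probability at most $(C/n)^t$, where $C:=2\lambda$. If $C\delta\le1$, the expected number of such $j$-sets is at most
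$$\binom nj\binom{\binom j2}{t}\Bigl(\frac Cn\Bigr)^t\le\Bigl(\frac{en}j\Bigr)^j\Bigl(\frac{Cj}n\Bigr)^t\le\bigl(eC^{3/2}(j/n)^{1/2}\bigr)^j.$$
If also $eC^{3/2}\delta^{1/2}\le1/2$, the sum over $j$ tends to $0$ by dominated convergence. □

PROOF OF THEOREMS 1.1 AND 1.2. Both $m$ and $m-s$ satisfy (3.1) with the same $\lambda_n$, and $s=o(\sqrt n)$. So Proposition 5.1, which holds for every small $\delta$, gives identical limits for $K^-(G_m^*)$ and $K^+(G_m^*)$. We apply Lemma 6.1 with suitable $z_n$.

For Theorem 1.1 take $z_n=na(\hat\mu_n)+\sqrt n\,z$ with $z\in\mathbb R^2$, and for Theorem 1.2(iii) take $z_n=na(\hat\mu_n)+(n/(\lambda_n-c_k))^{1/2}z$. The limit laws have continuous marginals. Hence the probabilities of all upper orthants converge, and this gives convergence in distribution.

At the threshold, the choice $z_n=(0,\delta n)$ and Lemma 6.2 give $\mathbb P(\mathrm{Core}_k\ne\varnothing)\to\mathbb P(T>0)$ in all three cases. Finally, for (ii) take $z_n=na(\hat\mu)+n^{3/4}z$. For large $n$, the event $K\ge z_n$ forces the core to have more than $\delta n$ edges, and likewise for $K^\pm$. Therefore
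$$\mathbb P(K(G_m)\ge z_n)\to\mathbb P\bigl(T>0,\ \hat p\,(2T/\beta)^{1/2}w\ge z\bigr).$$
Dividing by $\mathbb P(\mathrm{Core}_k\neq\varnothing)$ gives the conditional limit law. □

PROOF OF THEOREM 1.3. We have $M\le m$ exactly when $G_m$ has a nonempty $k$-core. For $m=\lfloor c_kn/2+x\sqrt n\rfloor$, Theorem 1.2(ii) applies with $\iota=0$ and $\gamma=2x$, so this probability tends to $\Phi(2\hat p^2x/\sigma)$. Thus $\sigma_k^2=\sigma^2/(4\hat p^4)$, which is the stated value because $\hat\mu=c_k\hat p$. □

## APPENDIX

We compare (1.1) with the formulas of [9]. Let $(V_B,V_H,V_L)$ be centered Gaussian with the covariances $\widehat\sigma=\sigma+\sigma^*$ of [9, (1.5)]. Put $V:=(V_B,V_H)$, $V_W:=V_H+V_L$ and $\epsilon:=2\iota-1$, and let $N$ be a Poisson process of rate 1.

As $x$ decreases from $\lambda$ to $\hat\mu$, the process $\mathbb P(N(\hat\mu)\ge r\mid N(x))$ is a martingale. The series [9, (5.41)] is the expected sum of the products of the jumps of two such martingales. So the $(B,H)$ block of $\sigma$ is $\mathbb E\operatorname{Cov}(F(N(\hat\mu))\mid N(\lambda))$. By [9, (8.8), (8.12)], the same block of $\sigma^*$ is $\operatorname{Cov}\mathbb E(F(N(\hat\mu))\mid N(\lambda))+\epsilon\lambda\hat p^2uu^{\mathsf T}$. Reading the other entries from [9, (5.37), Example 5.2, (8.14), (8.17)], we obtain
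$$\operatorname{Cov}V=\Sigma+\epsilon\lambda\hat p^2uu^{\mathsf T},\qquad \operatorname{Cov}(V,V_W)=\hat\mu(1+\epsilon\hat p^2)u,\qquad \operatorname{Var}V_W=\lambda\hat p^2\bigl(2-(1-\epsilon)\hat p^2\bigr).$$
It follows that $Y:=V-V_Wu/(2\hat p)$ has covariance matrix $\Gamma$. Above the threshold, $u_2+\alpha=2\hat p$ gives
$$(Y_1,0)+\alpha^{-1}Y_2w=\bigl(V_B-\alpha^{-1}u_1V_L,\ \tfrac12(V_H-\alpha^{-1}u_2V_L)\bigr),$$
whose covariances are [9, (1.6)–(1.8)]. At the threshold $Y_2=-V_L$, so $\Gamma_{22}$ is the variance $\sigma^2$ of [9, Theorem 1.3].
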